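\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\oN}{\overline{N}_\rho}
\newcommand{\oC}{\overline{C}_\rho}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
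\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Non-simple fixed points on character varieties]{Non-simple fixed points of the mapping class group on character varieties and Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite group of mapping classes of a closed surface $S$ of genus at least two, possibly reversing orientation, and let $G$ be a connected linear semisimple real Lie group. Garc\'ia-Prada and Wilkin proved that the stable and simple fixed points of $\Gamma$ in the moduli space of $G$-Higgs bundles are twisted $\Gamma$-equivariant, with a cocycle in the centre of $G$. We prove that all fixed points are twisted equivariant once $\Gamma$ is replaced by a finite extension. This extension depends only on $\Gamma$ and on an integer $e(G)$, which divides $60$ when the complexification of $G$ is simply connected. For cyclic groups we find the minimal extension. We then determine when no extension is needed. For a simple group $G$, with three exceptions, this holds for all actions of $\Gamma$ and of its subgroups exactly when $\Gamma$ has periodic cohomology and order prime to $e(G)$. For a given action it holds for every $G$ exactly when $\Gamma$ has order prime to $30$, its Sylow subgroups are cyclic, and the quotient of $S$ by the centralizer of each non-trivial normal Sylow subgroup is a sphere.
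\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two, and let $G$ be a connected linear semisimple real Lie group with centre $Z$. The mapping class group $\Mod(S)$, in which we include the orientation-reversing classes, acts on the character variety $\calR(S,G)$ of reductive representations of $\pi_1(S)$ in $G$. By Kerckhoff's theorem \cite{kerckhoff}, a finite subgroup $\Gamma\subset\Mod(S)$ acts by holomorphic and antiholomorphic maps on some Riemann surface $X$ with underlying surface $S$. Non-abelian Hodge theory then identifies $\calR(S,G)^\Gamma$ with the fixed locus in the moduli space $\cM(X,G)$ of $G$-Higgs bundles.

Garc\'ia-Prada and Wilkin \cite[Theorems 4.5 and 6.2]{GW} placed this locus between two bounds:
\begin{equation}\label{GW}
\cM_*(X,G)^\Gamma\subset\bigcup_{[c]\in H^2(\Gamma,Z)}\widetilde{\cM}(X,G,\Gamma,\tau,c)\subset\cM(X,G)^\Gamma .
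\end{equation}
Here $\cM_*$ is the stable and simple locus. The middle term consists of the Higgs bundles to which the action of $\Gamma$ lifts up to a cocycle $c$, the antiholomorphic maps being combined with a conjugation $\tau$. Related results for vector bundles and compact groups are due to Andersen \& Grove \cite{andersen-grove}, Andersen \cite{andersen} and Schaffhauser \cite{schaffhauser}. For complex $G$, Barajas, Basu \& Garc\'ia-Prada \cite{BBG} (see also \cite{barajas}) extended \eqref{GW} to groups which also involve outer automorphisms of $G$, tensorization by $Z$-bundles and rescaling of the Higgs field. Their descriptions are again pairs of inclusions, and are exact on the stable and simple locus. The purpose of this paper is to treat all fixed points, and to find out when the second inclusion in \eqref{GW} is an equality.

At a general fixed point, the symmetries of the Higgs bundle form an extension of $\Gamma$ by a reductive group, and this need not split modulo $Z$. We control it by an integer $e(G)$, defined in Section \ref{sec:e}. If the complexification of $G$ is simply connected, $e(G)$ is the least common multiple of the coefficients of a highest root, and it divides $60$. Our first result, Theorem \ref{thm:cover}, states that there is a finite group $\hG$ mapping onto $\Gamma$ such that
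\begin{equation}\label{equality}
\cM(X,G)^\Gamma=\bigcup_{[c]\in H^2(\hG,Z)}\widetilde{\cM}(X,G,\hG,\tau,c).
\end{equation}
The group $\hG$ depends only on the abstract group $\Gamma$ and on $e(G)$. In particular, one $\hG$ serves for all actions of $\Gamma$ and for all real forms of all simply connected groups, whatever their rank. If $\Gamma=\Z/m$, one can take $\hG=\Z/me_m$, where $e_m$ is the part of $e(G)$ made up of primes dividing $m$. Theorem \ref{thm:cyclic} shows that this is the unique minimal choice when $S/\Gamma$ has enough handles. Three handles suffice in the simply connected case.

We then ask when \eqref{equality} holds with $\hG=\Gamma$, that is, when the hypothesis ``stable and simple'' can just be erased from \eqref{GW}. Suppose first that $G$ is given, has simple Lie algebra, and is not $\SU(2)$, $\SL(2,\R)$ or $\SL(2,\C)$. By Theorem \ref{thm:givenG}, equality holds for all actions of $\Gamma$ and of its subgroups if and only if $\Gamma$ has periodic cohomology and order prime to $e(G)$.

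Suppose instead that $\Gamma\subset\Mod(S)$ is given. Theorem \ref{thm:action} gives a complete answer, with no assumption on $S/\Gamma$. Equality holds for every $G$ if and only if the order of $\Gamma$ is prime to $30$, its Sylow subgroups are cyclic, and $S/Z_\Gamma(P)$ is a sphere for each normal Sylow subgroup $P\neq1$. The same theorem gives the exact conditions for the families $\SL(n,\C)$ and $\SL(n,\R)$, and for the classical groups. For example, on Klein's quartic the group $\Z/7$ gives equality for every $G$. The group $\Z/7\rtimes\Z/3$ gives equality for every classical $G$ but not for $E_8$, and $\PSL(2,7)$ fails already for some $\SL(n,\C)$.

We do not claim that the group $\hG$ of Theorem \ref{thm:cover} is minimal. For a single action and a single $G$ outside the cases above, we have only the pointwise criterion of Proposition \ref{prop:lift}.

Several of our tools are classical. For $\SL(n,\C)$ the obstruction is that of Clifford theory \cite{clifford}, and its vanishing for groups with periodic cohomology follows from that theory. Finite subgroups meeting all components of a group go back to Borel \& Serre \cite{borel-serre}, and we borrow from the theory of Frattini covers \cite{fried-jarden}. For complex groups, $e(G)$ is governed by the quasi-isolated elements classified by Bonnaf\'e \cite{bonnafe}. The counterexample in $E_8$ is obtained by deforming a sum of symmetric powers of a Fuchsian representation, in the spirit of Larsen \& Lubotzky \cite{larsen-lubotzky} and Porti \cite{porti}.

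\section{Moduli spaces and twisted equivariant structures}

In this section $S$, $\Gamma$ and $X$ are as in the introduction. We write $\Gamma^+$ and $\Gamma^-$ for the holomorphic and the antiholomorphic elements of $\Gamma$. Put $\pi=\pi_1(S)$, and let $\Lambda$ be the orbifold fundamental group of $S/\Gamma$, so that $\Lambda/\pi=\Gamma$.

Throughout the paper, $G$ is the identity component of a real form of a connected complex semisimple group $G^\C$. This includes compact groups, and complex groups regarded as real ones. The centre $Z$ is finite, and the centralizer $Z_G(Y)$ of any subset $Y\subset G$ has finitely many components.

\subsection{The action on the moduli spaces}

Fix a maximal compact subgroup $H\subset G$, with Cartan decomposition $\lieg=\lieh\oplus\liem$. A {\bf $G$-Higgs bundle} $(E,\varphi)$ consists of a holomorphic $H^\C$-bundle and a holomorphic $1$-form with values in $E(\liem^\C)$. The group $Z$ is the part of the centre of $H^\C$ acting trivially on $\liem^\C$, which is the coefficient group in \cite[Theorem 4.5(3)]{GW}.

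Let $\vartheta$ be an automorphism of $G$ which preserves $H$ and satisfies $\vartheta^2=\id$. For $g\in G$ put $g^\gamma=g$ if $\gamma\in\Gamma^+$, and $g^\gamma=\vartheta(g)$ if $\gamma\in\Gamma^-$. Let $\tau$ denote the antiholomorphic extensions of $\vartheta$ to $H^\C$ and $\liem^\C$. An element $\gamma$, with lift $\lambda\in\Lambda$, sends a representation $\rho$ to $x\mapsto\rho(\lambda^{-1}x\lambda)^\gamma$. It acts on Higgs bundles by transport along $\gamma$, combined with $\tau$ if $\gamma\in\Gamma^-$. The action of the mapping class group corresponds to $\vartheta=\id$. The Cartan involution gives the compact conjugation used in \cite[Section 6]{GW}.

By the non-abelian Hodge correspondence \cite{corlette,donaldson,GGM}, both $\calR(S,G)$ and $\cM(X,G)$ parametrize the solutions $(E_H,A,\psi)$ of Hitchin's equations. Here $A$ is a connection on an $H$-bundle $E_H$, and $\psi$ is a $1$-form with values in $E_H(\liem)$. The flat connection is $A+\psi$ and the Higgs field is $\psi^{1,0}$. Both actions above come from the same action on solutions, so their fixed loci correspond.

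\subsection{Twisted equivariant structures for a cover of $\Gamma$}

A {\bf cover} of $\Gamma$ is a finite group $\hG$ with a surjection onto $\Gamma$. It acts on $X$, $G$ and $Z$ through $\Gamma$. Let $c\in Z^2(\hG,Z)$ be a normalized cocycle. A {\bf $(\hG,c)$-equivariant structure} on a flat $G$-bundle is a family of connection-preserving maps $\widetilde\gamma$ covering $\gamma$, for $\gamma\in\hG$, such that
$$
\widetilde\gamma(yg)=\widetilde\gamma(y)g^\gamma,\qquad
\widetilde{\gamma\gamma'}=c(\gamma,\gamma')\,\widetilde\gamma\,\widetilde\gamma' .
$$
On a Higgs bundle the definition is the same, with $g\in H^\C$ and with $\tau$ in place of $\vartheta$. The map $\widetilde\gamma$ must then preserve $\varphi$, and be holomorphic or antiholomorphic as $\gamma$ is. We call an equivariant Higgs bundle {\bf polystable} if it has an invariant solution of Hitchin's equations. For $\hG=\Gamma$ this agrees with the notion in \cite{GW}, by \cite[Theorem 4.3]{GW}.

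Let $\widetilde\calR(S,G,\hG,c)\subset\calR(S,G)$ and $\widetilde\cM(X,G,\hG,\tau,c)\subset\cM(X,G)$ be the sets of points underlying reductive, respectively polystable, equivariant objects. They depend only on the class of $c$, and they consist of fixed points.

\begin{proposition}
The non-abelian Hodge correspondence identifies $\widetilde\calR(S,G,\hG,c)$ with $\widetilde\cM(X,G,\hG,\tau,c)$.
\end{proposition}

\begin{proof}
An invariant solution gives an equivariant flat connection $A+\psi$. Conversely, an equivariant structure on a reductive flat bundle generates, together with $Z$, a finite group. This group acts on the non-empty set of harmonic reductions to $H$. Two such reductions are at constant distance, and the geodesic joining them consists of harmonic reductions. Evaluation at a point therefore identifies this set with a closed convex subset of $G/H$, on which the finite group acts by isometries. Cartan's fixed-point theorem gives an invariant reduction. The maps $\widetilde\gamma$ then preserve $(E_H,A,\psi)$, and they extend to the Higgs bundle.
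\end{proof}

\begin{definition}
The cover $\hG$ is {\bf $G$-complete} if \eqref{equality} holds, or equivalently if
$$
\calR(S,G)^\Gamma=\bigcup_{[c]\in H^2(\hG,Z)}\widetilde\calR(S,G,\hG,c).
$$
We say that $\Gamma$ is $G$-complete if its identity cover is.
\end{definition}

\subsection{The lifting problem}

Let $\rho:\pi\to G$ be reductive. Let $N_\rho$ be the group of connection-preserving maps $f$ of the associated flat bundle which cover some $\gamma\in\Gamma$ and satisfy $f(yg)=f(y)g^\gamma$. Its elements are the classes $[g,\lambda]$ of the pairs $(g,\lambda)\in G\rtimes\Lambda$ such that
$$
g\,\rho(x)^\lambda g^{-1}=\rho(\lambda x\lambda^{-1})\quad\text{for all } x\in\pi,
$$
taken modulo the pairs $(\rho(x),x)$. The kernel of $N_\rho\to\Gamma$ is $C_\rho=Z_G(\rho(\pi))$. Put $\oN=N_\rho/Z$ and $\oC=C_\rho/Z$.

\begin{proposition}\label{prop:lift}
The point $[\rho]$ is fixed if and only if $N_\rho\to\Gamma$ is surjective. It lies in $\widetilde\calR(S,G,\hG,c)$ for some $c$ if and only if $\hG\to\Gamma$ lifts to a homomorphism $\hG\to\oN$.
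\end{proposition}

\begin{proof}
The first statement is the definition of the action. An equivariant structure gives a lift to $\oN$. Conversely, given a lift, choose representatives $\widetilde\gamma\in N_\rho$ with $\widetilde 1=1$. They multiply up to elements of $Z$, and these elements form a cocycle by associativity.
\end{proof}

If $C_\rho=Z$ and $[\rho]$ is fixed, then $\oN=\Gamma$, and we recover \eqref{GW}. In general we use the following standard fact (compare \cite{borel-serre}).

\begin{lemma}\label{lem:torus}
Let $N$ be a Lie group with $n<\infty$ components. There is a subgroup $N'\subset N$ mapping onto $\pi_0(N)$ whose kernel is a maximal compact torus $T'$ of $N^0$. There is also a finite subgroup of $N'$ mapping onto $\pi_0(N)$ whose kernel is the $n$-torsion of $T'$.
\end{lemma}

\begin{proof}
A maximal compact subgroup of $N$ meets each component in a non-empty connected set. Let $N'$ be the stabilizer in it of a maximal torus $T'$ and a Weyl chamber. The class of $N'$ in $H^2(\pi_0(N),T')$ is killed by $n$, so it comes from the $n$-torsion of $T'$.
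\end{proof}

\section{Centralizers of elliptic elements}\label{sec:e}

In this section $T$ is a maximal torus of $H$. An element $z\in G$ is {\bf elliptic} if it lies in a compact subgroup, or equivalently if it is conjugate into $T$. For such $z$, put $L_z=Z_G(z)$. Let $D_z$ be the centre of $L_z$, and let $T_z$ be the largest compact connected subgroup of $D_z$. Then $D_z=Z_G(L_z)$, and $D_z^0$ is the product of the torus $T_z$ and a vector group. If $z\in T$ then $T_z\subset T$. As $z$ ranges over $T$, only finitely many groups $L_z$ occur, so the following definition makes sense.

\begin{definition}
The integer $e(G)$ is the least $e\geq1$ such that $z^e\in ZT_z$ for every elliptic $z\in G$. Equivalently, it is the least common multiple of the orders of the elements $z$ in the groups $\pi_0(D_z/Z)$.
\end{definition}

\begin{lemma}\label{lem:exponent}
If $C=Z_G(Y)$ for a subset $Y\subset G$, the exponent of $\pi_0(C/Z)$ divides $e(G)$.
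\end{lemma}

\begin{proof}
Each component of $C$ contains an elliptic element $z$. Since $Y\subset L_z$, we have $T_z\subset C^0$. Hence $z^{e(G)}\in ZC^0$.
\end{proof}

The non-zero weights of $T$ on $\lieg^\C$ form a root system $\Phi$, possibly non-reduced. If $\lieg$ is complex or of inner type, $\Phi$ has the Cartan type of $\lieg$. For the remaining simple real Lie algebras it has type $B$, $C$, $BC$ or $F_4$, and is not $A_1$. Let $\ell(G)$ be the least common multiple of the coefficients $n_i$ of the highest roots of the components of $\Phi$. For irreducible $\Phi$ it is as follows.
$$
\begin{array}{c|ccccc}
\Phi & A & B,\ C,\ D,\ BC & G_2,\ E_6 & F_4,\ E_7 & E_8\\ \hline
\ell(G) & 1 & 2 & 6 & 12 & 60
\end{array}
$$
We write $\mu_d$ for the group of $d$-th roots of unity.

\begin{proposition}\label{prop:e}
(1) $\ell(G)$ divides $e(G)$, with equality if $G^\C$ is simply connected.

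(2) If $\lieg$ is simple and $e(G)$ is odd, then $G=\widetilde G/\mu_d$ for some $d$, where $\widetilde G=\SU(r,s)$ or $\widetilde G=\SL(r,\C)$. In the second case we put $s=0$.

(3) For any group $G=\widetilde G/\mu_d$ of this form, $\gcd(d,r,s)$ divides $e(G)$.

(4) Let $G$ be complex and simple. Let $\Omega=\pi_1(G)$ act on the vertices $v_i$ of the fundamental alcove, and put $n_0=1$. Then $e(G)$ is the least common multiple of the numbers $n_i|\Omega v_i|$.
\end{proposition}

\begin{proof}
(1) Normalize $\exp$ so that $\exp x$ acts on the $\alpha$-weight space by $e^{2\pi i\alpha(x)}$. The hyperplanes $\alpha(x)\in\Z$ cut $\liet$ into alcoves. For irreducible $\Phi$, the vertices of the fundamental alcove are $0$ and the $\varpi_i^\vee/n_i$, where the $\varpi_i^\vee$ are dual to the simple roots. So $\ell(G)$ is the least common multiple of the orders modulo $Z$ of the elements $\exp v$, where $v$ runs over all vertices. If $z=\exp v$, the roots which are integral at $v$ span $\liet^*$, and hence $T_z=1$. Thus $\ell(G)$ divides $e(G)$.

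Now let $z=\exp x$, and let $v$ be a vertex of the facet containing $x$. Every root which is integral at $x$ vanishes on $x-v$, so $\exp\R(x-v)$ centralizes the Lie algebra of $L_z$. If $G^\C$ is simply connected, the centralizer of $z$ in $G^\C$ is connected by Steinberg's theorem \cite{springer-steinberg}. Hence $\exp\R(x-v)\subset T_z$, and $z^{\ell(G)}\in ZT_z$.

(2) By (1), $\Phi$ has type $A$.

(3) Let $q=\gcd(d,r,s)$. Write $\C^{r+s}$ as a sum of $q$ subspaces of equal dimension, which in the unitary case are orthogonal and of equal signature. Let $z\in\widetilde G$ act on them by a fixed scalar times the $q$ elements of $\mu_q$. A cyclic permutation of the subspaces commutes with $z$ modulo $\mu_d$. An element of $T_z$ is scalar on each subspace and commutes with this permutation, so $T_z=1$. The order of $z$ modulo $Z$ is $q$.

(4) Let $z=\exp x$, with $x$ in the closed fundamental alcove. By \cite[Section 3]{bonnafe}, $L_z$ is generated by $L_z^0$ and by representatives of the linear parts of the stabilizer $\Omega_x$. So the Lie algebra of $T_z$ consists of the vectors parallel to the facet of $x$ and fixed by $\Omega_x$. It contains $x-v$, where $v$ is the barycentre of an orbit $\Omega_xv_i$ of vertices of this facet. The order of $\exp v$ modulo $Z$ is $n_i|\Omega_xv_i|$, which divides $n_i|\Omega v_i|$. If $x$ is itself the barycentre of $\Omega v_i$, then $T_z=1$ and $z$ has order $n_i|\Omega v_i|$ modulo $Z$.
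\end{proof}

For a complex simple group, the primes dividing $e(G)$ are thus the bad primes and the primes dividing $|\pi_1(G)|$. For instance, $e(\PGL(n,\C))=n$.

\section{Fixed points and finite covers}

In this section we construct $G$-complete covers, first in general and then, more economically, for groups with cyclic Sylow subgroups.

\subsection{A cover for all groups with given $e(G)$}

\begin{theorem}\label{thm:cover}
Let $\Gamma$ be a finite group and let $e\geq1$. There is a cover $\hG$ of $\Gamma$ which is $G$-complete for every surface $S$, every embedding $\Gamma\subset\Mod(S)$, every $G$ such that $e(G)$ divides $e$, and every $\vartheta$. In particular, taking $e=60$, one cover serves for all $G$ with $G^\C$ simply connected.
\end{theorem}

\begin{proof}
Write $\Gamma=F/R$, with $F$ free of finite rank. Let $R_1$ be the intersection of the kernels of all homomorphisms from $R$ to finite nilpotent groups of exponent dividing $e$. By the solution of the restricted Burnside problem \cite{zelmanov}, finite $p$-groups with a given exponent and a given number of generators have bounded order. So $\Gamma_1=F/R_1$ is finite. Put
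$$
n=|\Gamma_1|,\qquad R_2=[R_1,R_1]R_1^{\,n},\qquad \hG=F/R_2 .
$$
The group $\hG$ is finite, since $R_1$ is finitely generated.

Let $[\rho]$ be a fixed point. Choose a subgroup $Q\subset\pi_0(\oN)$ which is minimal among those mapping onto $\Gamma$. The kernel of $Q\to\Gamma$ lies in every maximal subgroup of $Q$, so it is nilpotent. It is contained in $\pi_0(\oC)$, so its exponent divides $e$ by Lemma \ref{lem:exponent}. A lift $F\to Q$ therefore kills $R_1$, and gives a homomorphism $\Gamma_1\to\pi_0(\oN)$ over $\Gamma$.

The fibre product $\oN\times_{\pi_0(\oN)}\Gamma_1$ is a Lie group with component group $\Gamma_1$. By Lemma \ref{lem:torus}, it contains an extension of $\Gamma_1$ by an abelian group of exponent dividing $n$. A lift of $F\to\Gamma_1$ to this extension kills $R_2$. This gives a homomorphism $\hG\to\oN$ over $\Gamma$, and we conclude by Proposition \ref{prop:lift}.
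\end{proof}

{\em From now on $\vartheta=\id$, so that we deal with the action of the mapping class group.} An element $[g,\lambda]\in N_\rho$ then acts on $C_\rho$ as conjugation by $g$.

\subsection{Groups with cyclic Sylow subgroups}\label{sec:Z}

Suppose that all Sylow subgroups of $\Gamma$ are cyclic. It is classical that $\Gamma=\Z/a\rtimes\Z/b$, where $\gcd(a,b)=1$ and $\Z/a=[\Gamma,\Gamma]$. For $k\geq1$, write $k_a$ for the largest divisor of $k$ whose prime factors divide $a$. Since $k_a$ is prime to $b$, the action of $\Z/b$ lifts uniquely to $\Z/ak_a$. We obtain a cover
$$
\Gamma^{(k)}=\Z/ak_a\rtimes\Z/bk_b
$$
of $\Gamma$, with cyclic kernel and cyclic Sylow subgroups.

Let $p$ divide $|\Gamma|$. The action on the $p$-parts of these kernels is given by a character $\omega_p:\Gamma\to\Z_p^*$ of order prime to $p$, whose kernel we call $\Gamma_p$. If $p\mid a$, then $\Gamma_p$ is the centralizer of the Sylow $p$-subgroup. If $p\mid b$, then $\Gamma_p=\Gamma$. We write $\Gamma_p^{(k)}$ for the preimage of $\Gamma_p$ in $\Gamma^{(k)}$.

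\begin{lemma}\label{lem:Z}
Let $[\rho]$ be a fixed point and let $k\geq1$.

(1) For some multiple $n$ of $k$ there is a homomorphism $f:\Gamma^{(n)}\to N_\rho$ over $\Gamma$.

(2) For each prime $p$ dividing $|\Gamma|$, let $z_p\in C_\rho$ be the image of a generator of the $p$-part of the kernel of $\Gamma^{(n)}\to\Gamma$. Suppose there are pairwise commuting compact tori $U_p\subset\oC$ such that $U_p$ contains the image of $z_p^k$, is normalized by $f(\Gamma^{(n)})$, and is centralized by $f(\Gamma_p^{(n)})$. Then $\Gamma^{(k)}\to\Gamma$ lifts to $\oN$.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:torus}, some finite subgroup of $N_\rho$ maps onto $\Gamma$. The Sylow subgroups of the profinite group $\varprojlim\Gamma^{(n)}$ are copies of $\Z_p$. This group therefore has cohomological dimension at most one, and is projective \cite[I.5.9]{serre}. So its map to $\Gamma$ lifts to the finite subgroup, and the lift factors through some $\Gamma^{(n)}$.

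(2) Let $\overline f:\Gamma^{(n)}\to\oN$ be induced by $f$, and let $K$ be the kernel of $\Gamma^{(n)}\to\Gamma^{(k)}$. Projection to the $p$-part of $K$, followed by $\overline f$, is an equivariant homomorphism $f_p:K\to U_p$. By the inflation-restriction sequence, the obstruction to extending $f_p$ to a $1$-cocycle $u_p:\Gamma^{(n)}\to U_p$ is a $p$-primary class in $H^2(\Gamma^{(k)},U_p)$. A Sylow $p$-subgroup of $\Gamma^{(k)}$ is cyclic and acts trivially on the divisible group $U_p$. Its second cohomology therefore vanishes, and so does the obstruction. Now
$$
\gamma\mapsto\Bigl(\prod_pu_p(\gamma)\Bigr)^{-1}\overline f(\gamma)
$$
is a homomorphism over $\Gamma$ which is trivial on $K$.
\end{proof}

\begin{theorem}\label{thm:Z}
If the Sylow subgroups of $\Gamma$ are cyclic, then $\Gamma^{(e(G))}$ is $G$-complete. If moreover $|\Gamma|$ is prime to $e(G)$, then $\Gamma$ is $G$-complete.
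\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:Z} with $k=e(G)$, taking for $U_p$ the image of $T_{z_p}$. This torus lies in $C_\rho$, because $\rho(\pi)\subset L_{z_p}$. Its image contains that of $z_p^k$, by the definition of $e(G)$. It is normalized by everything that normalizes $\langle z_p\rangle$, and centralized by everything that centralizes $z_p$. Finally, $z_q$ commutes with $z_p$, and hence with $T_{z_p}$. So $T_{z_p}\subset L_{z_q}$, and $T_{z_p}$ commutes with $T_{z_q}$.
\end{proof}

\subsection{The minimal cover of a cyclic group}

Fix a faithful linear representation of $G$. Choose $k(G)$ such that every $L_z$ contains elements $l_1,\dots,l_{k(G)}$ which generate the same algebra of matrices as $L_z$. A representation with values in $L_z$ whose image contains these elements is reductive, and has centralizer $D_z$. If $G^\C$ is simply connected we can take $k(G)=2$. Indeed, $L_z$ is then Zariski connected and reductive, so it has a Zariski dense subgroup on two generators.

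Let $1\to\Theta_0\to\Theta\to\Gamma\to1$ be a central extension, possibly infinite, and let $\alpha:\Theta_0\to\langle z\rangle$ be a homomorphism. The group
$$
\widehat L=(L_z\times\Theta)/\{(\alpha(\theta),\theta):\theta\in\Theta_0\}
$$
is an extension of $\Gamma$ by $L_z$.

\begin{lemma}\label{lem:realize}
Let $\widehat\rho:\Lambda\to\widehat L$ be a homomorphism over $\Gamma$, and suppose that the image of $\rho=\widehat\rho|_\pi$ contains $l_1,\dots,l_{k(G)}$. Then $[\rho]$ is fixed and $C_\rho=D_z$. There is a homomorphism $j:\Theta\to N_\rho$ over $\Gamma$ which extends $\alpha$ and whose image centralizes $D_z$.
\end{lemma}

\begin{proof}
Given $\theta\in\Theta$, choose $\lambda\in\Lambda$ with the same image in $\Gamma$. There is a unique $g\in L_z$ such that $\widehat\rho(\lambda)$ is the class of $(g,\theta)$. Put $j(\theta)=[g,\lambda]$. Replacing $\lambda$ by $x\lambda$, with $x\in\pi$, replaces $g$ by $\rho(x)g$. So $j$ is well defined, and it is a homomorphism. Taking $\lambda=1$ shows that it extends $\alpha$. Its image centralizes $D_z$ because $g\in L_z$.
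\end{proof}

We say that $S/\Gamma$ {\bf has $h$ handles} if the non-singular part of this orbifold contains an orientable subsurface of genus $h$ with one boundary component. If $\Gamma=\Gamma^+$, this means that $S/\Gamma$ has genus at least $h$.

\begin{theorem}\label{thm:cyclic}
Let $\Gamma\subset\Mod(S)$ be cyclic of order $m$, and put $e=e(G)$. The cover $\Z/me_m$ is $G$-complete. If $S/\Gamma$ has $k(G)+1$ handles, then a cover $\hG$ is $G$-complete if and only if $\hG\to\Gamma$ factors through $\Z/me_m\to\Z/m$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:Z}. For necessity, let $p\mid m$ and let $p^v$ be the $p$-part of $e$. Since $\Z/me_m$ is the fibre product over $\Z/m$ of the groups $\Z/mp^v$, it is enough to find a fixed point $[\rho]$ and a homomorphism $\oN\to\Z/mp^v$ over $\Gamma$.

Choose $z\in T$ whose order in $\pi_0(D_z/Z)$ is divisible by $p^v$. The exponent of this finite abelian group divides $e$, by Lemma \ref{lem:exponent}. So there is a homomorphism $\nu:D_z/Z\to\Z/p^v$ with $\nu(z)=1$. Take $\Theta=\Z$ and $\Theta_0=m\Z$, and put $\alpha(m)=z$. If $t\in T$ satisfies $t^m=z$, the class of $(t,1)$ has order $m$ in $\widehat L$. It defines a section $\Gamma\to\widehat L$.

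A homomorphism to $\Z/m$ from the first homology of a surface vanishes on all but one vector of a suitable symplectic basis. So $S/\Gamma$ contains a subsurface $\Sigma$ of genus $k(G)$, with one boundary component, whose standard generators $a_i,b_i$ map trivially to $\Gamma$. The group $\Lambda$ is the amalgam of $\pi_1(\Sigma)$ and the orbifold group of the complement. Define $\widehat\rho$ on the first factor by $a_i\mapsto l_i$ and $b_i\mapsto1$, and on the second factor by the projection to $\Gamma$ followed by the section. Both maps kill the boundary of $\Sigma$, so $\widehat\rho$ is well defined.

By Lemma \ref{lem:realize}, $N_\rho$ is abelian. It is generated by $D_z$ and $y=j(1)$, subject to $y^m=z$. The required homomorphism sends $y$ to $1$, and $d\in D_z$ to $m\nu(d)$.
\end{proof}

\begin{remark}
Taking $G=\PGL(p^v,\C)$ with $v$ large shows that the cover in Theorem \ref{thm:cover} cannot be made independent of $e$, already for $\Gamma=\Z/p$.
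\end{remark}

\section{Equality for a given group $G$}

In this section $\lieg$ is simple. Recall that a finite group has {\bf periodic cohomology} if and only if it contains no subgroup $(\Z/p)^2$. Equivalently, its Sylow subgroups are cyclic or generalized quaternion. Every subgroup $\Delta$ of such a group has $H^2(\Delta,\U(1))=0$ (see \cite[VI.9]{brown}).

\begin{theorem}\label{thm:givenG}
Let $\Gamma$ be a finite group, and consider the following statements.

(a) For every surface $S$ and every embedding $\Gamma\subset\Mod(S)$, all subgroups of $\Gamma$ are $G$-complete.

(b) $\Gamma$ has periodic cohomology and order prime to $e(G)$.

\noindent Then (b) implies (a). If $G$ is not $\SU(2)$, $\SL(2,\R)$ or $\SL(2,\C)$, then (a) implies (b).
\end{theorem}

\begin{proof}
Assume (b). It passes to subgroups, so we need only show that $\Gamma$ is $G$-complete. If $|\Gamma|$ is odd, this follows from Theorem \ref{thm:Z}. Otherwise $e(G)$ is odd, and $G=\widetilde G/\mu_d$ as in Proposition \ref{prop:e}(2).

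Let $[\rho]$ be fixed. By Lemma \ref{lem:exponent}, the order of $\pi_0(\oC)$ is prime to $|\Gamma|$. So $\pi_0(\oN)\to\Gamma$ splits, by the Schur--Zassenhaus theorem. Lemma \ref{lem:torus} now gives a subgroup $N'\subset\oN$ which is an extension of $\Gamma$ by a maximal compact torus $T'$ of $\oC$. It suffices to show that its class $\kappa\in H^2(\Gamma,T')$ vanishes on each Sylow $p$-subgroup $P$.

Let $T^\sharp$ be the preimage of $T'$ in $\U(1)\cdot\widetilde G\subset\GL(r+s,\C)$. It is a torus. It commutes with the lifts of the elements of $\rho(\pi)$, because it is connected and the commutators lie in a finite group. Let $V_i$, $i\in I$, be its weight spaces, which in the unitary case are mutually orthogonal. The group $\U(1)^I$ of unitary scalars on the $V_i$ also commutes with these lifts. By maximality of $T'$, we have $T^\sharp=\U(1)^I$. The group $\Gamma$ acts on $T^\sharp$ by permuting $I$, and it preserves the dimensions and signatures of the $V_i$. By Shapiro's lemma, $H^2(P,\U(1)^{I'})=0$ for every finite $P$-set $I'$.

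If $p\mid d$, then $p\nmid\gcd(r,s)$, by Proposition \ref{prop:e}(3). So $P$ fixes some $i\in I$. Then $T'=T^\sharp/\U(1)$ is isomorphic to $\U(1)^{I\smallsetminus\{i\}}$ as a $P$-module, and $\kappa|_P=0$. Suppose that $p\nmid d$. The preimage of $N'$ in $N_\rho$ is an extension of $\Gamma$ by a subgroup of $T^\sharp/\mu_d$. So $\kappa|_P$ comes from $H^2(P,T^\sharp/\mu_d)=H^2(P,T^\sharp)=0$. This proves (a).

Now assume (a). Let $F$ be a free group with a surjection onto $\Gamma$ which kills at least $k(G)+1$ elements of a basis. Map the fundamental group of an orientable surface of genus $\operatorname{rank}F$ onto $F$, and let $S$ be the resulting unramified $\Gamma$-covering. Theorem \ref{thm:cyclic}, applied to the subgroups of prime order, shows that $|\Gamma|$ is prime to $e(G)$.

Suppose that $\Gamma$ contains $\Delta=(\Z/p)^2$. We claim that $T$ contains a non-central element $z$ of order $p$. The centre $Z$ is cyclic except in type $D_{2n}$ with $n\geq2$, where it is generated by two elements and $\dim T\geq3$. So the claim can fail only if $\dim T=1$ and $Z\neq1$. This leaves exactly the three excluded groups.

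Let $\Theta$ be a non-abelian central extension of $\Delta$ by $\Z/p$, and let $\alpha:\Z/p\to\langle z\rangle$ be an isomorphism. The orbifold group of $S/\Delta$ maps onto the preimage of $\Delta$ in $F$. This preimage is free, and has a basis containing $k(G)$ elements which map trivially to $\Delta$. Send these to the $l_i$, and send the other basis elements to arbitrary lifts in $\widehat L$. Lemma \ref{lem:realize} gives a fixed point of $\Delta$ for which $\oN$ is a central extension of $\Delta$. This extension is not abelian, since $z\notin Z$ is a commutator. Hence it does not split, which contradicts (a).
\end{proof}

\section{Equality for a given action}

In this section $\Gamma\subset\Mod(S)$ is an arbitrary finite subgroup, and $G$ varies. We call $G$ {\bf classical} if all simple factors of $\lieg^\C$ have type $A$, $B$, $C$ or $D$. Consider the following conditions.
\begin{itemize}
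\item[(C1)] $\Gamma$ has periodic cohomology.
\item[(C2)] $|\Gamma|$ is odd.
\item[(C3)] $S/Z_\Gamma(P)$ is a sphere for every normal Sylow subgroup $P\neq1$.
\item[(C4)] $|\Gamma|$ is prime to $15$.
\end{itemize}

\begin{theorem}\label{thm:action}
The group $\Gamma$ is $G$-complete

(1) for all $G=\SL(n,\C)$ if and only if (C1) holds;

(2) for all $G=\SL(n,\R)$ if and only if (C1) and (C2) hold;

(3) for all classical $G$ if and only if (C1), (C2) and (C3) hold;

(4) for all $G$ if and only if (C1), (C2), (C3) and (C4) hold.
\end{theorem}

The proof occupies the rest of the paper. Conditions (C1) and (C2) together say that $\Gamma$ has odd order and cyclic Sylow subgroups. In particular they imply $\Gamma=\Gamma^+$. In that situation, with the notation of Section \ref{sec:Z}, (C3) says that $S/\Gamma_p$ is a sphere for every $p$ dividing $|\Gamma|$. Indeed, the Sylow subgroups for $p\mid a$ are normal, a normal Sylow subgroup for $p\mid b$ is central, and a non-trivial $\Gamma$ has a non-trivial normal Sylow subgroup.

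\subsection{Sufficiency}

We have $e(\SL(n,\C))=1$ and $e(\SL(n,\R))\leq2$. So sufficiency in (1) and (2) follows from Theorem \ref{thm:givenG}. The bad primes are among $2,3,5$, and only $2$ can be bad for a classical group. So sufficiency in (3) and (4) follows from the next result.

\begin{proposition}\label{prop:sphere}
Assume (C1), (C2) and (C3), and suppose that every prime dividing $|\Gamma|$ is good for $\lieg^\C$. Then $\Gamma$ is $G$-complete.
\end{proposition}

\begin{proof}
Let $[\rho]$ be fixed, and take $f$ and $z_p$ as in Lemma \ref{lem:Z}, with $k=1$. Let $\mathbf G$ be the adjoint group of $\lieg^\C$, so that $G/Z=\mathbf G(\R)^0$. Put $\widehat\Lambda=\Lambda\times_\Gamma\Gamma^{(n)}$. Define a homomorphism $\widehat\rho:\widehat\Lambda\to\mathbf G$ by $\widehat\rho(\lambda,\gamma)=\Ad g$, where $f(\gamma)=[g,\lambda]$.

Fix $p$. Put $z=\Ad z_p$ and $\mathbf L=Z_{\mathbf G}(z)$, and let $\widehat\Lambda_p\subset\widehat\Lambda$ be the preimage of $\Gamma_p$. Then $\widehat\rho(\widehat\Lambda_p)\subset\mathbf L$. We claim that $\widehat\rho(\widehat\Lambda_p)\subset\mathbf L^0$.

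The group $\pi_0(\mathbf L)$ is a $p$-group, since its exponent divides the order of $z$ \cite[Section 2]{bonnafe}. As $S/\Gamma_p$ is a sphere, its orbifold group is generated by finite subgroups. So $\widehat\Lambda_p$ is generated by their preimages. Each such preimage embeds in $\Gamma^{(n)}$ and contains the kernel of $\Gamma^{(n)}\to\Gamma$. Its Sylow $p$-subgroup is therefore cyclic, generated by an element $y$, and $z$ is a power of $\widehat\rho(y)$. A torus containing $\widehat\rho(y)$ contains $z$, so $\widehat\rho(y)\in\mathbf L^0$. A homomorphism to a $p$-group which kills a Sylow $p$-subgroup is trivial. This proves the claim.

The component group of the centre of $\mathbf L^0$ is dual to the torsion of the root lattice of $\mathbf G$ modulo that of $\mathbf L^0$. Since $p$ is good, its order is prime to $p$ \cite[I.4]{springer-steinberg}. So $z$ lies in the connected centre of $\mathbf L^0$, which is a torus defined over $\R$. Let $U_p$ be the maximal compact connected subgroup of its real points. Then $z\in U_p$, because $z$ has odd order.

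The torus $U_p$ is normalized by $\widehat\rho(\widehat\Lambda)$ and, by the claim, centralized by $\widehat\rho(\widehat\Lambda_p)$. In particular it centralizes $\Ad\rho(\pi)$, and since it is connected it lies in $\oC$. For another prime $q$, the torus $U_q$ commutes with $z$. So it lies in $\mathbf L^0$, and it commutes with $U_p$. Lemma \ref{lem:Z}(2) now applies.
\end{proof}

\subsection{Obstructions in special linear groups}

Let $\K=\R$ or $\C$. Let $V$ be an absolutely irreducible representation of $\pi$ over $\K$ whose isomorphism class is fixed by $\Delta\subset\Gamma$. The lifts of $\Delta$ to the associated flat vector bundle are unique up to scalars. They define a class $o(V)\in H^2(\Delta,\K^*)$.

\begin{lemma}\label{lem:irreducible}
Suppose that $\Delta=(\Z/p)^2$ and $\K=\C$, or that $\Delta=\Z/p$ with $p=2$ and $\K=\R$. Then there is such a representation $V$, of dimension at least two, for which $o(V)$ has order $p$.
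\end{lemma}

\begin{proof}
Let $G=\SL(n,\K)$, with $H=\SU(n)$ or $\SO(n)$. Let $w:\Delta\to H$ be a projective representation whose class in $H^2(\Delta,\K^*)$ has order $p$. It defines a twisted action on the trivial $H^\C$-bundle. Consider a Higgs field
$$
\varphi=\xi_1B_1+\xi_2B_2,
$$
where $\xi_1,\xi_2$ are linearly independent holomorphic $1$-forms and $B_1,B_2\in\liem^\C$. Suppose that $\varphi+\varphi^*$ is invariant under the action, and that $B_1$ and $B_2$ have no common proper invariant subspace in $\C^n$. A subbundle of degree zero of a trivial bundle is constant, so $(\mathcal O^n,\varphi)$ is stable. The solution of Hitchin's equations is then unique, and hence invariant. The resulting flat bundle is absolutely irreducible, and its class is that of $w$. It remains to choose $w$ and $\varphi$. We use that $\Delta^+=\Delta\cap\Gamma^+$ acts faithfully on holomorphic $1$-forms.

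Suppose first that $\Delta=\Delta^+=(\Z/p)^2$. Take for $w$ the Heisenberg representation, with $n=p$. Every character of $\Delta$ occurs once in $\End(\C^p)$. Choose eigenforms $\xi_1,\xi_2$ whose characters generate the dual group. Let $B_1,B_2$ be the eigenvectors which make $\varphi$ invariant. They generate $\End(\C^p)$.

In the other cases $|\Delta^+|\leq2$. Choose $\xi_1,\xi_2$ to be eigenforms of $\Delta^+$, with $\xi_1$ anti-invariant if $\Delta^+\neq1$. If $\Delta$ contains an antiholomorphic involution $\sigma$, we can also arrange that $\sigma^*\xi_j=\overline\xi_j$. Invariance under $\sigma$ then means that $\Ad(w_\sigma)B_j=B_j^*$. If $B$ is a Hermitian eigenvector of $\Ad(w_\sigma)$, then either $B$ or $iB$ satisfies this condition.

If $\Delta=(\Z/2)^2$, take the Heisenberg representation again. The three Pauli matrices are eigenvectors of $\Delta$, and the generator of $\Delta^+$ acts on them with signs $+,-,-$. Take for $B_1,B_2$ two different Pauli matrices with the same signs as $\xi_1,\xi_2$, multiplied by $i$ where necessary.

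If $\Delta=\Z/2$, send its generator to an orthogonal complex structure $J$ on $\R^n$. For $n=2$, $\Ad J=-1$ on $\liem$. So the two real Pauli matrices work if $\xi_1,\xi_2$ are both anti-invariant, and their multiples by $i$ work if the generator is antiholomorphic. In the remaining case $\xi_2$ is invariant, and we take $n=4$. Let $v_1,v_2$ be a basis of the $i$-eigenspace of $J$, and let $v_1',v_2'$ be the dual basis of the $(-i)$-eigenspace. Let $B_1$ be the cycle
$$
v_1'\mapsto v_1\mapsto v_2'\mapsto v_2\mapsto v_1',
$$
and let $B_2$ be $1$ on $v_1,v_1'$ and $-1$ on $v_2,v_2'$. Both are symmetric and traceless. The first anticommutes with $J$, and the second commutes with it. The matrices $B_2$ and $B_1B_2B_1^{-1}$ generate the diagonal matrices, so $B_1$ and $B_2$ generate $\End(\C^4)$.
\end{proof}

\begin{proposition}\label{prop:SL}
If (C1) fails, then $\Gamma$ is not $\SL(n,\C)$-complete for some $n$. If (C1) or (C2) fails, then $\Gamma$ is not $\SL(n,\R)$-complete for some $n$.
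\end{proposition}

\begin{proof}
In the first case take $\Delta=(\Z/p)^2$. In the second case take $\Delta=\Z/2$ if $|\Gamma|$ is even, and $\Delta=(\Z/p)^2$ with $p$ odd otherwise. Let $V$ be given by Lemma \ref{lem:irreducible}, and let $W$ be the sum of its distinct conjugates under $\Gamma$. In the last case, regard $W$ as a real representation. Put
$$
\rho=W\oplus\mathbf 1\oplus(\det W)^{-1},
$$
omitting the last summand if it is trivial. The trivial representation $\mathbf 1$ occurs exactly once. An intertwiner can be rescaled on it to have determinant one, so $[\rho]$ is a fixed point for the special linear group.

Suppose that $\rho$ has a twisted $\Gamma$-equivariant structure. Its cocycle is scalar. After rescaling the maps so that they are the identity on $\mathbf 1$, we obtain a genuine action of $\Gamma$ on the flat vector bundle. The multiplicity space of $V$ then carries a projective representation of $\Delta$ with class $-o(V)$. Taking determinants shows that its dimension is divisible by $p$. But this dimension is $1$ in the first two cases. In the last case, after complexifying, it is $1$ or $2$, and $p$ is odd. This is a contradiction.
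\end{proof}

\subsection{Obstructions in projective linear groups}

\begin{proposition}\label{prop:PGL}
If (C1) and (C2) hold and (C3) fails, then $\Gamma$ is not $\PGL(n,\C)$-complete for some $n$.
\end{proposition}

\begin{proof}
We first find $p$ such that $\omega_p$ occurs in $H^1(S,\Q_p)$. If $S/\Gamma$ has positive genus, take any $p\mid b$. Such a prime exists because $\Gamma$ is solvable and non-trivial. Otherwise some $S/\Gamma_p$ is a cyclic covering of the sphere $S/\Gamma$ and has positive genus. It has $r\geq3$ branch points, and each faithful character of its Galois group occurs in its first cohomology with multiplicity $r-2$.

Write the torus $\mathcal J=\Hom(\pi,\U(1))$ additively. Let $\widehat P$ be a Sylow $p$-subgroup of $\Gamma^{(p)}$. By the choice of $p$, the module $\mathcal J$ contains a cyclic subgroup of order $|\widehat P|$ on which $\Gamma$ acts by $\omega_p$. We identify this subgroup with $\widehat P$. The projection $\Gamma^{(p)}\to\widehat P\rtimes\omega_p(\Gamma)$ gives a $1$-cocycle $\beta:\Gamma^{(p)}\to\mathcal J$ which is injective on $\widehat P$. So $\Gamma^{(p)}$ acts faithfully on $\mathcal J$ by the affine maps $y\mapsto\gamma y+\beta(\gamma)$.

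Since $\Gamma$ acts faithfully on $H^1(S,\R)$, we can choose $y_0\in\mathcal J$ such that $\gamma y_0-y_0$ has infinite order for all $\gamma\neq1$ in $\Gamma$. Let $O$ be the orbit of $y_0$ under $\Gamma^{(p)}$, which is free. A translation preserving $O$ has finite order, so it belongs to the kernel of $\Gamma^{(p)}\to\Gamma$. Hence $\Gamma^{(p)}$ is the group of all affine maps which preserve $O$ and have linear part in $\Gamma$.

Let $V=\bigoplus_{y\in O}y$, put $n=|O|$, and let $\rho$ be the projectivization of $V$. The permutation matrices given by $\Gamma^{(p)}$ show that $[\rho]$ is fixed. If $[g,\lambda]\in N_\rho$ lies over $\gamma$, then
$$
gV(x)g^{-1}=t(x)V(\lambda x\lambda^{-1})
$$
for some $t\in\mathcal J$. So $g$ permutes the weight lines by the affine map $y\mapsto\gamma(y-t)$. This defines a homomorphism $N_\rho\to\Gamma^{(p)}$ over $\Gamma$. The map $\Gamma^{(p)}\to\Gamma$ does not split, because $\widehat P$ is cyclic. So $N_\rho=\oN\to\Gamma$ does not split either.
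\end{proof}

\subsection{Obstructions in $E_8$}

Assume that (C1), (C2) and (C3) hold and that (C4) fails. The smallest prime $p$ dividing $|\Gamma|$ is $3$ or $5$. By Burnside's transfer theorem, $\Gamma$ has a character $\chi$ of $p$-power order which is injective on a Sylow $p$-subgroup. Since $S/\Gamma$ is a sphere,
$$
\Lambda=\langle q_1,\dots,q_r\mid q_i^{m_i}=q_1\cdots q_r=1\rangle,
$$
where the $m_i$ are odd and at least $p$. Put $n=9$ if $p=3$, and $n=5$ if $p=5$.

\begin{lemma}\label{lem:dense}
There is a representation $V:\Lambda\to\GL(n,\C)$ such that $\det V$ generates $\langle\chi\rangle$ and the Zariski closure of $V(\Lambda)$ contains $\SL(n,\C)$.
\end{lemma}

\begin{proof}
{\em Step 1: a reducible representation.} The Fuchsian representation of $\Lambda$ lifts to $\SL(2,\R)$, because it lifts on the subgroup $\pi$, which has odd index. The eigenvalues $\zeta_i^{\pm1}$ of $q_i$ are then primitive $m_i$-th roots of unity. Put $d_1=(n-1)/2$ and $d_2=(n+1)/2$. For a generator $\eta$ of $\langle\chi\rangle$, let
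$$
V_1=\Sym^{d_1-1}\otimes\,\eta,\qquad V_2=\Sym^{d_2-1},\qquad V_0=V_1\oplus V_2,\qquad W=\Hom(V_2,V_1).
$$
Then $\det V_0=\eta^{d_1}$ generates $\langle\chi\rangle$. We claim that $\eta$ can be chosen so that
$$
w:=(r-2)d_1d_2-\sum_i\dim W^{q_i}\geq2 .
$$

Let $p=3$, so that $d_1d_2=20$. If $m_i=3$, the eigenvalues of $q_i$ on $W$ have multiplicities $6,7,7$. If $m_i\geq5$, the eigenvalues on $V_2$ are distinct, so those on $W$ have multiplicity at most $4$. For $r=3$, hyperbolicity allows at most two of the $m_i$ to equal $3$, and $w\geq20-18=2$. For $r\geq4$ we have $w\geq13r-40\geq2$.

Let $p=5$, so that $d_1d_2=6$. The weights of $W$ are $\pm3,\pm1,\pm1$. Hence $\dim W^{q_i}\leq2$, with equality only if $\eta(q_i)=\zeta_i^{\pm1}$. For $r\geq4$ we have $w\geq4r-12\geq2$. Let $r=3$. For each $i$, the equation $\eta(q_i)=\zeta_i^{\pm1}$ holds for at most half of the generators $\eta$, since there are at least four primitive roots of unity of order a power of $5$. So some $\eta$ satisfies it for at most one $i$, and then $w\geq6-4=2$.

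{\em Step 2: an irreducible deformation.} For a $\Lambda$-module $M$, put
$$
\delta(M)=\sum_i\codim M^{q_i}-\dim M .
$$
Weil's formula \cite{weil} states that $\dim Z^1(\Lambda,M)=\delta(M)+\dim(M^*)^\Lambda$. Note that $\delta(W^*)=\delta(W)=w+d_1d_2$.

The representations sending each $q_i$ to the conjugacy class of $V_0(q_i)$ have the same determinant as $V_0$. They form a fibre of the multiplication map from the product of these classes to $\SL(n,\C)$. So each component of this fibre has dimension at least
$$
\delta(\End V_0)+1=\delta(\End V_1)+\delta(\End V_2)+2\delta(W)+1 .
$$
A reducible representation near $V_0$ preserves a subspace near $V_1$ or near $V_2$. The Grassmannian has dimension $d_1d_2$. Applying Weil's formula to the Lie algebra of the parabolic subgroup, we see that the reducible locus has dimension at $V_0$ at most
$$
d_1d_2+\delta(\End V_1)+\delta(\End V_2)+\delta(W)+2 .
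$$
The first number exceeds the second by $w-1>0$. So the irreducible representations form a non-empty open subset of a component $\mathcal X$ through $V_0$.

{\em Step 3: density.} Suppose that none of these irreducible representations has Zariski closure containing $\SL(n,\C)$. Reductive subgroups of $\GL(n,\C)$ fall into countably many conjugacy classes. For each such subgroup $M$, the morphism $M^r/\!/M\to\GL(n,\C)^r/\!/\GL(n,\C)$ is finite (see \cite{vinberg,martin}). So the points of $\mathcal X$ whose semisimplification is conjugate into $M$ form a Zariski closed set. Countably many proper closed sets cannot cover an open subset of $\mathcal X$. Hence there is an irreducible reductive subgroup $M$ which contains $V_0(\Lambda)$ and does not contain $\SL(n,\C)$.

The group $M^0$ contains $\SL(2,\C)$, acting by $\Sym^{d_1-1}\oplus\Sym^{d_2-1}$. The irreducible constituents of $M^0$ have equal dimensions, and $d_1\neq d_2$, so $M^0$ is irreducible. By the list of irreducible representations of dimension $5$ and $9$, its derived group lies in $\SO(n,\C)$ or, if $n=9$, in $\SL(3,\C)\otimes\SL(3,\C)$. The first case is impossible, because $\Sym^{d_1-1}$ is symplectic and occurs once. In the second case, a constituent of dimension $5$ for $\SL(2,\C)$ can arise only from $\Sym^2\otimes\Sym^2$, which has no constituent of dimension $4$. This contradiction proves the lemma.
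\end{proof}

\begin{proposition}\label{prop:E8}
If (C1), (C2) and (C3) hold and (C4) fails, then $\Gamma$ is not $G$-complete for the complex group $G=E_8$.
\end{proposition}

\begin{proof}
There is a homomorphism $\phi:\SL(n,\C)\to E_8$ with kernel $\mu_{n/p}$ whose image has centralizer $\phi(\mu_n)$. To see this, recall from \cite{borel-desiebenthal} that $E_8$ has elements $z$ of orders $3$ and $5$ with
$$
L_z=\SL(9,\C)/\mu_3\qquad\text{and}\qquad L_z=(\SL(5,\C)\times\SL(5,\C))/\mu_5
$$
respectively, and that $z$ generates the centre of $L_z$. For $p=3$ take the projection onto $L_z$. For $p=5$, one of the maps $g\mapsto(g,g)$ and $g\mapsto(g,{}^tg^{-1})$ is injective into $L_z$, and we take that one. Its image contains $z$, so its centralizer lies in $L_z$. Since $\SL(5,\C)$ is connected, this centralizer is the centre of $L_z$.

Let $V$ be as in Lemma \ref{lem:dense}. The group $V(\pi)$ is Zariski dense in $\SL(n,\C)$. So $\rho=\phi\circ V|_\pi$ is reductive, and $C_\rho=\phi(\mu_n)$. The group $N_\rho$ consists of the classes
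$$
[\phi(t^{-1}V(\lambda)),\lambda],\qquad\text{where } t^n=\det V(\lambda).
$$
In particular $[\rho]$ is fixed. Sending such a class to $t^{n/p}$ defines a character of $N_\rho$ whose $p$-th power is $\det V$. A splitting of $N_\rho=\oN\to\Gamma$ would therefore make $\det V$ the $p$-th power of a character of $\Gamma$. This is impossible, because $\det V$ is non-trivial on an element of order $p$.
\end{proof}

Propositions \ref{prop:SL}, \ref{prop:PGL} and \ref{prop:E8} give the necessity of all the conditions in Theorem \ref{thm:action}, and complete its proof.

\end{document}
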